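# A short proof of the 6k/7 exponent for minimum k-cut in simple graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Vaughn showed that a minimum $k$-cut of a simple graph can be found in time $\widetilde O_k(n^{6k/7-0.132\ldots+O(1/k)})$. We give a short proof of their theorem, with the slightly better exponent $(6k-4)/7$ for every $k\ge3$. The main new step is a reweighted tree packing. After some cheap branching, it gives a spanning tree that crosses an optimal $k$-cut fewer than $3k/2$ times. A classical algorithm for boxes then finds the cut.

## 1. Introduction

A *$k$-cut* of a graph is a partition of its vertices into $k$ nonempty parts. Its *value* is the number of edges between different parts.

**Previous results.** Karger and Stein [KS] found a minimum $k$-cut in time $\widetilde O(n^{2k-2})$. Gupta, Harris, Lee and Li [GHLL] improved this to $n^k(\log n)^{O(k^2)}$. For simple graphs, He and Li [HL] obtained $n^{ck+O(1)}$ with $c<1$. Li and Vaughn [LV] then proved the bound $k^{O(k^2)}n^{E_k}(\log n)^{O(k^2)}$ for simple graphs, where
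$$E_3=2,\quad E_4=\tfrac{55}{19},\quad E_5\approx4.112007,\quad E_k=1+(6k-6)\frac{k-1.749614}{7k-10}\quad(k\ge6).$$
In a companion paper, Vaughn [Vau] obtained exponent $k-1$ for weighted graphs. He also gave further improvements for simple graphs when $k\in\{3,4\}$, which we do not claim to match.

**Our results.**

**Theorem 1.** For $3\le k\le n$, a minimum $k$-cut of a simple $n$-vertex graph can be found with high probability in time
$$k^{O(k^2)}\,n^{\alpha_k}(\log n)^{O(k^2)},\qquad \alpha_k=\frac{6k-4}{7}.$$

This contains the main theorem of [LV], including its dependence on $k$. Indeed $\alpha_3=2$, $\alpha_4=20/7<55/19$ and $\alpha_5=26/7<4$. For $k\ge6$,
$$E_k=\frac{6k+1}7-\Big(1.749614-\frac{10}7\Big)\frac{6k-6}{7k-10}>\alpha_k+0.39 .$$

We deduce Theorem 1 from a bound for sparse graphs, which appears to be new.

**Theorem 2.** For $k\ge3$, a minimum $k$-cut of a multigraph with at most $m$ vertices and at most $m$ edges can be found with high probability in time
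$$k^{O(k^2)}\,m^{\beta_k}(\log m)^{O(k^2)},\qquad \beta_k=\max\Big\{2,\frac{3k-2}{4}\Big\}.$$

**The proof** has three steps. Let $\lambda$ be the optimum.

1. Ordinary tree packing gives a tree that crosses the optimum at most $2k-2$ times [Tho], or $2k-3$ times with more care [CQX]. We reduce this to $\lfloor 3k/2\rfloor-1$, unless we can branch cheaply. The method is to add weight to one edge of each cut of low value before packing (Section 4).
2. Finding the best $k$-cut that crosses a given tree $h$ times is a problem about boxes in $h$ dimensions. It takes time about $m^{h/2}$ (Section 5). This gives Theorem 2.
3. We may assume $m=O(\lambda n)$, so Theorem 2 suffices when $\lambda\le n^{1/7}$. For larger $\lambda$, we either solve the problem directly or reduce $k$ by branching over about $n/\lambda\le n^{6/7}$ cuts (Section 7).

The proof does not use any lemma proved in [LV], [Vau] or [HL]. It needs no unbreakable decomposition, parameterized dynamic program, approximation scheme or expander decomposition. It also avoids the weight perturbation, the border enumeration by recursive contraction, and the rectangular and weighted triangle algorithms of [LV].

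We keep several earlier ideas. Branching on cuts of low value comes from [GLL, LV], and listing them through trees comes from [Kar, LV]. Merging singleton parts into a "border", and treating singletons by clique detection, come from [HL].

## 2. Tools and conventions

Graphs are unweighted multigraphs unless called simple. We write $\lambda_k$ for the minimum value of a $k$-cut, with $\lambda_k=\infty$ if there are fewer than $k$ vertices. A *cut* is a 2-cut, named by either side $S$. It has edge set $\partial S$ and value $d(S)$.

Let $K$ be $k$ times the logarithm of the input size. We keep $K$ fixed in recursive calls. The notation $O^*$ hides a factor $K^{O(k^2)}$.

We use the following published results.

**(T1) Counting cuts** [GHLL, Lemma 7 and Theorem 9]. For $k\ge3$ there is an integer $D=k^{O(k)}$ such that every $n$-vertex graph has at most $D(n-1)$ cuts of value less than $2\lambda_k/k$. Fewer than $2^k$ cuts have value less than $\lambda_k/(k-1)$. (Both statements are trivial for $n<k$.)

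**(T2) Tree packing** [NW, Tut, GK]. Let $x\ge0$ be edge weights such that every partition $P$ has crossing weight at least $|P|-1$. In time $m^2(\varepsilon^{-1}\log m)^{O(1)}$ one can sample a spanning tree $T$ with $\Pr[e\in T]\le(1+\varepsilon)x_e$ for every edge $e$. This is the fractional Nash-Williams–Tutte theorem, with the packing computed approximately by multiplicative weights.

**(T3) Certificates** [NI]. Given an integer $s\ge1$, one can compute in linear time a spanning subgraph with $O(sn)$ edges, called an *$s$-certificate*, with the following property. Every partition of value at most $s$ in the certificate has the same crossing edges in the original graph. In particular, if $s\ge\lambda_k$, the two graphs have the same minimum $k$-cuts.

**(T4) Minimum cut.** A minimum cut can be found in time $\widetilde O(m+n)$ with high probability [Kar], and in time $\widetilde O(mn+n^2)$ deterministically [SW].

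**(T5) Cliques** [NP, CW]. Let $r=3a+b\ge2$ with $0\le b\le2$. One can find an $r$-clique in an $n$-vertex graph, if there is one, in time $r^{O(1)}n^{2.5a+b}$.

### The common frame of both algorithms

Fix a minimum $k$-cut $\Pi$ of the current graph $G$. Let $F$ be its set of crossing edges, and let $\lambda=|F|$. The word *part* always refers to $\Pi$. For every part $A$,
$$\text{every cut of }G[A]\text{ has at least }\lambda/k^2\text{ edges.}\tag{1}$$
To see this, divide $A$ along a cut with $w$ edges. Among the resulting $k+1$ sets, merge the two with the most edges between them. The new $k$-cut has value at most $\lambda+w-\lambda/\binom{k+1}2$, and this must be at least $\lambda$.

Both algorithms are recursive and return the best $k$-cut they meet. To *split along* a cut $S$ means the following. For each feasible $j$, recursively compute a minimum $j$-cut of $G[S]$ and a minimum $(k-j)$-cut of $G-S$, and combine them. A cut is *aligned* if its sides are unions of parts. Splitting along an aligned cut finds an optimum.

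The case $k=1$ is trivial, $k=2$ is (T4), and $n<2k$ is handled by brute force. If $G$ has at least $k$ components, we group them. If $G$ is disconnected but has fewer than $k$ components, we split along one component. This cut is aligned, since $\lambda>0$ and so the parts are connected by (1). From now on, $G$ is connected, $k\ge3$ and $n\ge2k$.

Put $\varepsilon=k^{-5}$. We try each of the $K^{O(1)}$ powers $L$ of $1+\varepsilon$ in $[1,m]$, and analyze only a *right guess*, for which
$$L\le\lambda\le(1+\varepsilon)L .$$
Any guess is abandoned if it exceeds the work, or the number of recursive calls, that we prove for a right guess. Define
$$\mu=\frac{L}{k-1},\qquad \tau=\Big(1-\frac1{2k^2}\Big)\frac{2L}{k}.$$
Then $\mu<\tau<2\lambda/k$, and
$$(1+\varepsilon)\lambda\le k\mu.\tag{2}$$
A cut is *tiny* if its value is less than $\mu$, and *light* if its value is less than $\tau$.

We will show that each call, with probability at least $1/4$, either finds an optimum directly or splits along an aligned cut with the correct $j$. By induction the call then succeeds with probability at least $\frac14\cdot4^{1-j}\cdot4^{1-(k-j)}=4^{1-k}$. Repeating the whole algorithm $O(4^kK)$ times gives success with high probability.

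## 3. Listing the light cuts

In this section we assume only that $G$ is connected and $\lambda_k(G)\ge L$. By (T1), it has at most $Dn$ light cuts.

**Lemma 3.** In time $O^*(m^2)$ one can find a set $Z$ of at most $k-2$ edges and sample a spanning tree $T\supseteq Z$ such that $\Pr[e\in T]\le2(1+\varepsilon)/\mu$ for every $e\notin Z$.

*Proof.* Start with $Z=\emptyset$. While the contraction $G/Z$ has a tiny cut, add one edge of that cut to $Z$.

Each of these cuts separates the ends of its chosen edge, and no later cut does. So, taken in reverse order, each cut strictly refines the partition generated so far. Thus $k-1$ of them would give at least $k$ classes with fewer than $(k-1)\mu=L$ crossing edges, which is impossible.

At the end, each partition $P$ of $G/Z$ with $|P|\ge2$ has at least $|P|\mu/2$ crossing edges. Apply (T2) to $G/Z$ with $x_e=2/\mu$, and add $Z$ to the tree. ∎

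**Lemma 4.** Let $q=2$ if $k\le4$, and $q=3$ otherwise. With probability at least $1/2$, one can list all light cuts in time $O^*(m^2+n^q)$.

*Proof.* Sample $T$ by Lemma 3. For a light cut $S$, the expected size of $(T\setminus Z)\cap\partial S$ is at most
$$\frac{2(1+\varepsilon)\tau}{\mu}=4\Big(1-\frac1k\Big)(1+\varepsilon)\Big(1-\frac1{2k^2}\Big)\le(q+1)\Big(1-\frac1{4k^2}\Big).$$
By Markov's inequality, this size is at most $q$ with probability at least $1/(4k^2)$.

Root $T$, and enumerate the $O(2^kn^q)$ nonempty sets of tree edges that have at most $q$ edges outside $Z$. Each such set equals $T\cap\partial S$ for exactly one cut $S$, namely the symmetric difference of the subtrees below its edges. In preorder, $S$ is a union of $O(k)$ intervals. So $d(S)$ can be read in time $O(k^2)$ from the two-dimensional prefix sums of the adjacency matrix. Write out the light cuts found, of which there are at most $Dn$.

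Repeat with $O(k^2\log(Dn))$ independent trees and remove duplicates. A union bound finishes the proof. ∎

## 4. A tree with fewer than 3k/2 crossings

If there were no light cuts, the weights $x_e=2/\tau$ would satisfy (T2). The resulting tree would contain about $k$ edges of $F$. We will repair each light cut by adding weight to one of its edges. The next lemma chooses these edges outside $F$ for all cuts that are not aligned.

**Lemma 5.** Given the list of light cuts, one can randomly choose an edge $f(S)\in\partial S$ for each light cut $S$, in total time $O^*(m^2)$, so that with probability $K^{-O(k^2)}$,
$$f(S)\notin F\quad\text{for every light cut }S\text{ that is not aligned.}\tag{3}$$

*Proof.* **First choices.** Sample a tree $T_0$ by Lemma 3. Go through the light cuts, and assign each cut $S$ to an edge of $T_0\cap\partial S$ that has so far received the fewest cuts.

We claim that each edge receives fewer than $B=2D\lceil\log_2n\rceil$ cuts. This is the usual analysis of greedy load balancing [ANR]. Let $Y_j$ be the set of tree edges that receive at least $2Dj$ cuts. Each edge of $Y_{j+1}$ receives at least $2D$ cuts after its first $2Dj$. By the greedy rule, each such cut has all its tree edges in $Y_j$. It is therefore a light cut of $G/(T_0\setminus Y_j)$.

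That graph has $|Y_j|+1$ vertices, and contraction does not decrease $\lambda_k$. So (T1) gives $2D|Y_{j+1}|\le D|Y_j|$. Since $|Y_0|<n$, the claim follows.

**Final choices.** Let $p=1/(12kB)$, and form two random edge sets:

- $R_1$ contains each edge of $T_0$ independently with probability $1-p$.
- $R_2$ contains each edge of $G$ independently with probability $1/(2L)$.

If $\partial S$ meets $R_1\cup R_2$, let $f(S)$ be an edge in the intersection. Otherwise let $f(S)$ be the first choice.

**Analysis.** Put $X=T_0\cap F$. By Lemma 3 and (2), $\mathbb E|X|\le3k$. So $|X|<6k$ with probability at least $1/2$. Fix such a tree $T_0$.

Call a light cut *dangerous* if it is not aligned and its first choice lies in $X$. There are at most $6kB$ dangerous cuts. For (3), it suffices that $R_1\cup R_2$ avoids $F$ and meets every dangerous cut.

First consider the dangerous cuts that have an edge in $T_0\setminus X$. By a union bound, $R_1\setminus X$ meets all of them with probability at least $1-6kBp=1/2$. Independently, $R_1$ avoids $X$ with probability at least $p^{6k}=K^{-O(k^2)}$.

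Call the components of $T_0-X$ *pieces*. There are at most $6k$ pieces, and each lies within a part. Every remaining dangerous cut is a union of pieces.

Link two pieces of the same part if at least $\lambda/(36k^4)$ edges join them. Any division of the pieces of a part into two groups separates at most $36k^2$ pairs. By (1), one of those pairs is linked. So we can fix fewer than $6k$ links that connect the pieces within every part. Each remaining dangerous cut separates the two ends of a fixed link, because it is not aligned.

The edge sets of these links are disjoint from one another and from $F$. Hence $R_2$ avoids $F$ and contains an edge of every fixed link with probability at least
$$\Big(1-\frac1{2L}\Big)^{\lambda}\Big(1-\exp\Big(-\frac1{72k^4}\Big)\Big)^{6k}=k^{-O(k)}.$$
Multiplying these probabilities proves the lemma. ∎

From now on, put $h=\lfloor3k/2\rfloor-1$.

**Lemma 6.** Suppose that no aligned cut is tiny, and that every aligned light cut has a single part as one of its sides. Given the list of light cuts, one can sample in time $O^*(m^2)$ a spanning tree $T$ such that $|T\cap F|\le h$ with probability $K^{-O(k^2)}$.

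*Proof.* Define the deficit of a cut by $\operatorname{def}(S)=\max\{0,1-d(S)/\tau\}$. Choose the edges $f(S)$ by Lemma 5, and set
$$x_e=\frac2\tau+\sum_{S\text{ light},\ f(S)=e}\operatorname{def}(S).$$
Every cut has weight at least $1$. If a partition $P$ has at least three classes, they define distinct cuts, so $P$ has crossing weight at least
$$\sum_{S\in P}\Big(\frac{d(S)}\tau+\operatorname{def}(S)\Big)\ge|P|.$$
We can therefore sample $T$ by (T2).

Suppose that (3) holds. Then only the cuts around single parts add weight to $F$. At most $k-1$ of these cuts are light, since their values sum to $2\lambda>k\tau$. Each has deficit at most $1-\mu/\tau$. Therefore
$$x(F)\le\frac{2\lambda}\tau+(k-1)\Big(1-\frac\mu\tau\Big)=k-1+\frac{2\lambda-L}{\tau}\le k-1+\frac k2\cdot\frac{1+2\varepsilon}{1-1/(2k^2)}\le\frac{3k}2-1+\frac1{2k}.$$
It follows that
$$\mathbb E|T\cap F|\le(1+\varepsilon)x(F)\le\frac{3k}2-\frac34\le(h+1)-\frac14.$$
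By Markov's inequality, $|T\cap F|\le h$ with probability at least $1/(6k)$. ∎

## 5. Searching a tree

A *box* is a product of intervals. For fixed dimension, the next lemma is the known bound for the weighted depth problem [OY, Cha]. We include a proof, by the methods of those papers, to make the dependence on the dimension explicit.

**Lemma 7.** Let $h\ge3$, and let $Y_1,\dots,Y_h$ be ordered sets of size at most $2M+1$. Suppose we are given functions $u_a:Y_a\to\mathbb Z$ and at most $M$ weighted boxes. A point $y\in Y_1\times\dots\times Y_h$ minimizing
$$\sum_a u_a(y_a)+(\text{total weight of the boxes containing }y)$$
can be found in time $M^{h/2}(\log_2(M+4))^{O(h\log h)}$.

*Proof.* If $M\le8$, use brute force. Otherwise put $r=\lceil2hM^{1/6}\rceil$.

A box *breaks* an interval $J\subseteq Y_a$ if its $a$-th side neither contains $J$ nor is disjoint from $J$. Given any $b$ boxes, we can divide $Y_a$ at no more than $r$ places so that each resulting interval is broken by at most $2b/r$ of them. To do so, sort the $2b$ boundaries of their sides, with multiplicity, and divide at every $\lceil2b/r\rceil$-th boundary.

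We partition the domain into cells $J_1\times\dots\times J_h$, one coordinate at a time. Having chosen $J_1,\dots,J_{a-1}$, we divide $Y_a$ twice: once for all the boxes, and once for the boxes that break one of $J_1,\dots,J_{a-1}$. We then branch over the at most $2r+1$ resulting intervals $J_a$.

There are at most $(2r+1)^h\le(5h)^hM^{h/6}$ cells. The first kind of division ensures that at most $2hM/r$ boxes break one of $J_1,\dots,J_{a-1}$. The second ensures that at most $4hM/r^2$ of these also break $J_a$. So, in each cell, at most $4h^2M/r^2\le M^{2/3}$ boxes break two or more of the intervals.

Within the cell, the contribution of every other box depends on at most one coordinate. Add these contributions to the functions $u_a$, using prefix sums. The remaining boxes divide each $J_a$ into at most $2M^{2/3}+1$ intervals. In each of these, keep only a point minimizing $u_a$. Then recurse on the cell.

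The running time satisfies
$$t(M)\le(5h)^hM^{h/6}\big(t(M^{2/3})+h^{O(1)}M\log M\big).$$
We have $(M^{2/3})^{h/2}=M^{h/3}\ge M$, and the recursion has depth $O(\log\log M)$. Hence $t(M)\le M^{h/2}(5h)^{O(h\log\log M)}$, as claimed. ∎

**Lemma 8.** Given a spanning tree $T$, one can find in time $O^*(m^{h/2})$ a best $k$-cut among those crossed by at most $h$ edges of $T$.

*Proof.* Root $T$ and number its vertices $1,\dots,n$ in preorder, always visiting a child with the largest subtree first. The ancestors of any vertex, including the vertex itself, then form $O(\log n)$ intervals.

Try every surjection $g:\{0,\dots,h\}\to\{1,\dots,k\}$. Given $y\in\{2,\dots,n\}^h$, put $y_0=1$. Give each vertex $v$ the color $g(a)$, where $a$ is the largest index such that $y_a$ is an ancestor of $v$.

If $y_1<\dots<y_h$, then $y_a$ has color $g(a)$, so the coloring is a $k$-cut. Conversely, every $k$-cut crossed by at most $h$ tree edges arises in this way. Take $h$ non-root vertices that include the lower ends of those edges, and let $g$ record the classes of these vertices and of the root.

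Now fix $g$ and an edge $uv$. The ancestor sets of $u$ and $v$ divide $\{2,\dots,n\}$ into $O(\log n)$ intervals. On each product of $h$ such intervals, the colors of $u$ and $v$ are constant. Create a box of weight $1$ for each product on which the two colors differ.

To force $y$ to be increasing, add the box $\{y:y_a=v,\ y_{a+1}\le v\}$ with weight $m+1$, for every $v$ and every $1\le a<h$. For increasing $y$, the total weight of the boxes containing $y$ is the value of its $k$-cut.

There are $m\cdot O(\log n)^h$ boxes and at most $k^{h+1}$ choices of $g$. Apply Lemma 7 with $u_a=0$. ∎

## 6. Proof of Theorem 2

For each guess $L$, list the light cuts by Lemma 4 and do all of the following.

1. Split along every tiny cut.
2. Split along every light cut, using only $2\le j\le k-2$.
3. Repeat $K^{O(k^2)}$ times: sample a tree by Lemma 6 and search it by Lemma 8.

**Correctness.** The list is complete with probability at least $1/2$. Step 1 then handles any aligned tiny cut. Step 2 handles any aligned light cut with at least two parts on each side. If neither kind of cut exists, Lemma 6 applies, and Step 3 finds an optimum with probability at least $1/2$.

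**Time.** The work outside recursive calls is $O^*(m^2+n^q+m^{h/2})=O^*(m^{\beta_k})$. By (T1), Step 1 makes $K^{O(k)}$ calls with parameter at most $k-1$. Step 2 makes $K^{O(k)}n$ calls with parameter at most $k-2$, and none when $k=3$.

Put $\beta_2=1$, in accordance with (T4). Then $1+\beta_{k-2}\le\beta_k$ for all $k\ge4$. So the time is $c_km^{\beta_k}$, where
$$c_k\le K^{O(k^2)}+K^{O(k)}\max_{j<k}c_j.\tag{4}$$
This gives $c_k=K^{O(k^2)}$. ∎

## 7. Proof of Theorem 1

Let $G$ be simple. For each guess $L$, we work in a $\lceil2L\rceil$-certificate of $G$, and evaluate the best $k$-cut found there in the original graph. For a right guess, the minimum $k$-cuts are unchanged. So we may assume that $G$ has $O(Ln)$ edges.

Put $L_0=k^6$ if $k=3$, and $L_0=k^6n^{1/7}$ if $k\ge4$. If $L\le L_0$, apply Theorem 2. This takes time $O^*(n^{\alpha_k})$, since $\beta_3=\alpha_3$, and $\frac87\beta_k=\alpha_k$ for $k\ge4$.

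Assume now that $L>L_0$. Then $k\le\varepsilon L$. We also have $\mu\le n$, because $\lambda\le(k-1)n$.

Call a part *big* if it is not a singleton. Call a vertex *tiny* if its degree is less than $\mu$. At most $k-2$ vertices are tiny, since cutting off $k-1$ of them would cost less than $L$.

### One big part

**Lemma 9.** A best $k$-cut among those with $k-1$ singletons can be found in time $O^*(n^{\alpha_k})$.

*Proof.* Put $r=k-1$. We must minimize $\sum_{v\in I}d(v)-|E(G[I])|$ over sets $I$ of $r$ vertices.

Let $d^*$ be the $r$-th entry in the sorted degree sequence. An optimal $I$ has no vertex of degree greater than $d^*+k$. Indeed, exchanging such a vertex for an unused vertex of degree at most $d^*$ would lower the cost, as $G$ is simple. This leaves at most $2k$ possible degrees.

Guess the degrees $d_1,\dots,d_r$ of the vertices of $I$, and which pairs of them are adjacent. There are $2^{O(k^2)}$ guesses, and each determines the cost. Form a graph on the pairs $(a,v)$ with $d(v)=d_a$. Join $(a,u)$ and $(b,v)$ if $a\ne b$, $u\ne v$, and the adjacency of $u$ and $v$ agrees with the guess. The guess is realizable exactly when this graph has an $r$-clique.

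Apply (T5). For $r=3a+b$ with $b\le2$, we have $2.5a+b\le(6r+2)/7=\alpha_k$. ∎

### At least two big parts

Suppose that $\Pi$ has $\ell\ge2$ big parts and no tiny singleton. Merge each singleton into a big part that contains the largest number of its neighbors. The resulting $\ell$-cut is the *border*. Its value is at most $\lambda$.

Every vertex has at least $L/k^2$ neighbors in its own border class. For a vertex of a big part, this follows from (1). A singleton has at least $(\mu-k)/k\ge L/k^2$ neighbors in the big part it joins.

We use the 2-out contraction of Ghaffari, Nowicki and Thorup [GNT], and adapt their analysis. Every vertex that is not tiny picks two incident edges, uniformly and independently. All picked edges are then contracted.

**Lemma 10.** There is an explicit bound $N=k^{O(k)}n/L$ such that, with probability $k^{-O(k)}$, no picked edge crosses the border and at most $N$ vertices remain.

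*Proof.* For a vertex $v$ that is not tiny, let $\phi_v$ be the fraction of its edges that cross the border. It has at least $L/k^2$ edges within its class and at most $2L$ leaving it, so $1-\phi_v\ge1/(3k^2)$. By (2), $\sum_v\phi_v\le2\lambda/\mu\le2k$.

Thus at most $4k$ vertices have $\phi_v>1/2$. All the others satisfy $1-\phi_v\ge4^{-\phi_v}$. So no picked edge crosses the border with probability
$$\prod_v(1-\phi_v)^2\ge\rho:=(3k^2)^{-8k}\,4^{-4k}.$$

Next, direct each picked edge away from the vertex that picked it. Call $v$ *trapped* if the set reachable from $v$ has at most $\mu/8$ vertices, none of them tiny.

Explore this set from $v$, revealing one pick at a time. If $v$ is trapped and the set has $j$ vertices, we reveal $2j$ picks. Exactly $j+1$ of them lead to a vertex already seen. Since $G$ is simple, each pick does so with conditional probability at most $j/\mu$. Summing over the positions of these picks gives
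$$\Pr[v\text{ is trapped}]\le\sum_{1\le j\le\mu/8}4^j\Big(\frac j\mu\Big)^{j+1}\le\sum_{j\ge1}\frac{j\,2^{-j}}\mu=\frac2\mu.$$

Every component of the picked edges contains a tiny vertex, a trapped vertex, or more than $\mu/8$ vertices. So the expected number of components is at most $k+10n/\mu$. Put $N=(2/\rho)(k+10n/\mu)$. By Markov's inequality, more than $N$ vertices remain with probability at most $\rho/2$. Both desired events therefore hold with probability at least $\rho/2$. ∎

### The algorithm for $L>L_0$

Run Lemma 9, and split along every tiny vertex. Then repeat the following trial $k^{O(k)}$ times.

Perform a 2-out contraction, and end the trial if more than $N$ vertices remain. Let $H$ be a $\lceil2L\rceil$-certificate of the contracted graph. It has $O(LN)=k^{O(k)}n$ edges, which we also regard as edges of $G$. By (T3), $\lambda_k(H)\ge\lambda$. Do all of the following.

- **(a)** If $H$ has at least $k$ vertices, find a minimum $k$-cut of $H$ by Theorem 2, and lift it to $G$.
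- **(b)** Split $G$ along every vertex of $G$ that is incident with at least $\varepsilon L$ edges of $H$.
- **(c)** List the light cuts of $H$ by Lemma 4, and split $G$ along each of their lifts.

**Correctness.** The initial steps handle the cases in which $\Pi$ has only one big part or has a tiny singleton. Otherwise, with probability at least $1/2$, some trial satisfies Lemma 10. In that trial the border is a partition of $H$, and all its crossing edges belong to $H$ by (T3).

If $\Pi$ has no singleton, it equals the border. Then $\lambda_k(H)=\lambda$, and (a) finds an optimum of $G$ by (T3).

If some singleton is incident with at least $\varepsilon L$ border edges, then (b) splits along that singleton, which is an aligned cut.

In the remaining case $2\le\ell\le k-1$. Each singleton has fewer than $\varepsilon L$ border edges, and fewer than $k\le\varepsilon L$ edges to other singletons. It therefore has at least $\mu-2\varepsilon L$ edges to the big part it joins. These edges lie in $F$ and do not cross the border. So the border has value at most
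$$\lambda-(k-\ell)(\mu-2\varepsilon L)\le(\ell-1)\mu+2k\varepsilon L.$$
By averaging, some border class $S$ satisfies
$$d(S)\le\frac{2(\ell-1)}{\ell}\mu+2k\varepsilon L\le\frac{2(k-2)}{k-1}\mu+2k\varepsilon L=\frac{2L}k\Big(1-\frac1{(k-1)^2}+\frac1{k^3}\Big)<\tau.$$
Thus $S$ is aligned and is a light cut of $H$. Step (c) splits along it with probability at least $1/2$.

**Time.** Lemma 9, Step (a) and the listing in (c) take time $O^*(n^{\alpha_k}+n^{\beta_k}+n^q)=O^*(n^{\alpha_k})$. In each trial, Step (b) uses at most $2|E(H)|/(\varepsilon L)$ cuts, and Step (c) uses at most $DN$ cuts. In total, we split along $k^{O(k)}n/L$ cuts.

For $k=3$, each split requires two minimum cut computations on $O(Ln)$ edges. By (T4), the total time is $\widetilde O(n^2)$.

For $k\ge4$, there are $K^{O(k)}n^{6/7}$ recursive calls over all guesses. Each is on a simple graph, has parameter at most $k-1$, and takes $O(n^2)$ time to set up. Since $\alpha_{k-1}\ge2$ and
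$$\alpha_{k-1}+\frac67=\alpha_k,$$
the total time is $c_kn^{\alpha_k}$, where $c_k$ satisfies (4). Hence $c_k=K^{O(k^2)}=k^{O(k^2)}(\log n)^{O(k^2)}$, which proves Theorem 1. ∎
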